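\documentclass[11pt]{amsart}

\title{The Bottleneck Dimension of the Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cov}{cov}

\numberwithin{equation}{section}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\begin{abstract}
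We determine how far one layer of a neural network can compress $n$ real numbers without losing their maximum. If the maximum is a function of $r$ features, each a finite sum of Lipschitz functions of $k$ linear forms, then $r\geq\lceil n/(k+1)\rceil$, and this is sharp. If instead the summands depend on prescribed sets of coordinates, the least possible $r$ is the least number of these sets that cover all the coordinates. As an application, we show that a network of any depth that computes the maximum has at least $\lceil n/2\rceil-1$ neurons outside its first hidden layer, however wide that layer is. The knockout tournament attains this bound.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The largest of $n$ real numbers can be found by a \emph{knockout tournament}: divide the numbers into pairs, keep the larger member of each pair, and repeat. A single match is decided by the formula
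\[
	\max(a,b)=a+(b-a)_+,\qquad t_+=\max(t,0),
\]
so the tournament is a neural network with ReLU activation $t\mapsto t_+$. It has $\lceil\log_2 n\rceil$ hidden layers, and after the first of these only $\lceil n/2\rceil$ numbers remain in play. This network underlies the standard representation of continuous piecewise linear functions by ReLU networks \cite{ABMM}.

Hertrich, Basu, Di Summa and Skutella conjectured that no ReLU network computes the maximum with fewer layers \cite{HBDS}. This is false \cite{BBHSY}, and Brunck, Hertrich, Ruess, Stade and Yehudayoff have shown that two hidden layers suffice for every $n$ \cite{BHRSY}. What remains to be understood is the width of the individual layers. Zimmermann \cite{Zim} gives a construction designed to make the second hidden layer smaller, and Myrisiotis \cite{Myr} lists the smallest widths as an open problem even for $n=6$. Safran \cite{Saf} proves superlinear lower bounds for the widest layer of a network of bounded depth. These bounds leave open the possibility that a very wide first layer allows all later layers to be very narrow.

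The same issue arises for functions of sets. In the Deep Sets architecture \cite{Zah}, the input is summarized by a vector $\sum_i\phi(x_i)\in\R^r$, from which the output is then computed. Wagstaff, Fuchs, Engelcke, Posner and Osborne proved that if $\phi$ is continuous, then recovering the maximum requires $r\geq n$ \cite{Wag19}. In \emph{$k$-ary Janossy pooling} \cite{MSRR} the summands depend on $k$ inputs at a time, and the necessary dimension in that setting was raised as an open question in \cite{Wag22}. Both situations lead to the following problem.

\begin{question}
Let $v\colon\R^n\to\R^r$ be a map whose components are sums of functions of few coordinates, or of few linear forms. If $\max(x_1,\dots,x_n)$ can be recovered from $v(x)$, how small can $r$ be?
\end{question}

We answer this question exactly when the summands are locally Lipschitz. Nothing is assumed about the number of summands, or about the procedure that recovers the maximum. Throughout, $n\geq2$ and $U\subseteq\R^n$ is an open set that meets the diagonal $x_1=\dots=x_n$, for example $\R^n$ or $(0,1)^n$. We say that $v$ \emph{determines the maximum on $U$} if
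\[
	v(x)=v(y)\ \Longrightarrow\ \max x=\max y\qquad\text{for all }x,y\in U.
\]
A \emph{$k$-ridge sum} is a finite sum of functions $g(\ell_1(x),\dots,\ell_k(x))$, where $g$ is locally Lipschitz and the $\ell_i$ are linear forms. Both $g$ and the $\ell_i$ may change from one summand to the next.

\begin{lettertheorem}[Corollary \ref{cor:ridge}]\label{thm:A}
For every $k\geq1$, the least number of $k$-ridge sums that together determine the maximum on $U$ is $\lceil n/(k+1)\rceil$.
\end{lettertheorem}

For summands that depend on sets of coordinates, we can treat any prescribed pattern of interactions. Let $\cH$ be a family of subsets of $[n]=\{1,\dots,n\}$ with union $[n]$, and let $\cov(\cH)$ be the least number of members of $\cH$ with union $[n]$.

\begin{lettertheorem}[Corollary \ref{cor:cover}]\label{thm:B}
The least $r$ for which a map $v(x)=\sum_{T\in\cH}\phi_T(x_T)$, with each $\phi_T\colon\R^T\to\R^r$ locally Lipschitz, determines the maximum on $U$ is $\cov(\cH)$. In particular, $k$-ary Janossy pooling with a locally Lipschitz summand needs $r\geq\lceil n/k\rceil$ to compute the maximum.
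\end{lettertheorem}

In Section \ref{sec:application} we deduce that the tournament, although it is far from optimal in depth, uses the fewest possible neurons after the first layer.

\begin{lettertheorem}[Theorem \ref{thm:circuits} and Corollary \ref{cor:layers}]\label{thm:C}
Consider a network of any depth, with arbitrary real weights and biases and locally Lipschitz activation functions, that computes the maximum on $U$.
\begin{enumerate}
\item It has at least $\lceil n/2\rceil-1$ neurons outside its first hidden layer, even if skip connections are allowed.
\item If it has at least two hidden layers and no skip connections, then its second hidden layer has at least $\lceil n/2\rceil$ neurons.
\end{enumerate}
Both bounds are attained by ReLU networks on $(0,1)^n$.
\end{lettertheorem}

\begin{remark}
The case $r=1$ of Theorem \ref{thm:A} implies that the maximum of $k+2$ numbers is not a linear combination of maxima of $k+1$ affine functions, which was proved in \cite{HBDS}. When $\cH$ consists of the singletons, Theorem \ref{thm:B} gives the bound of \cite{Wag19}. It assumes more regularity than that result, but allows a different summand for each input.

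Two neighboring problems are not settled here. The networks that attain the bounds of Theorem \ref{thm:C} have more than two hidden layers when $n$ is large, so for exactly two hidden layers we obtain only a lower bound. Also, Janossy pooling uses the same summand for every $k$-tuple. Under that extra constraint we locate the optimum only between $\lceil n/k\rceil$ and $n$.
\end{remark}

Theorems \ref{thm:A} and \ref{thm:B} follow from a single statement, Theorem \ref{thm:main}, which is proved by studying the Jacobian matrix of $v$. Let $\rho$ be its largest rank near a point of the diagonal, and let $M$ be a $\rho\times\rho$ minor with column set $J\subseteq[n]$. Expanding the determinant shows that $M$ is again a sum of functions of few linear forms (Section \ref{sec:ridge}). On the other hand, $M$ vanishes wherever the largest coordinate has its index outside $J$ (Section \ref{sec:dependence}). If it did not, we could increase that coordinate and use the coordinates in $J$ to keep $v$ unchanged.

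Thus, once the coordinates in $J$ are fixed, $M$ is supported in an orthant. An orthant contains no line, whereas if $\rho$ is too small then every summand of $M$ is constant along some family of parallel lines. We show in Section \ref{sec:support} that this forces $M$ to vanish near our point, contrary to the choice of $\rho$.

\begin{remark}
The use of Jacobians to bound the number of real quantities passed from one part of a computation to another is classical; see Abelson \cite{Abe}. The idea of expanding a Jacobian minor so that it inherits the simple form of the inner functions appears in algebraic complexity theory, in work of Agrawal, Saha, Saptharishi and Saxena \cite{ASSS}. Annihilating a sum of ridge functions by a product of difference operators is also a standard device \cite{Pin}. The new step is to combine these through the support of the minor.
\end{remark}

\section{Ridge sums and their Jacobians}\label{sec:ridge}

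We begin with a language that covers both kinds of summands, and then describe the minors of the resulting Jacobian matrices. We write $e_1,\dots,e_n$ for the standard basis of $\R^n$ and regard the coordinates $x_1,\dots,x_n$ as linear forms. For a subspace $L\subseteq(\R^n)^*$, let $L^\perp\subseteq\R^n$ be the common kernel of the forms in $L$. Null sets always refer to Lebesgue measure.

\begin{definition}
A function $f\colon\R^n\to\R$ is an \emph{$L$-function} if $f(x+u)=f(x)$ for all $x\in\R^n$ and $u\in L^\perp$. A \emph{dictionary} is a set $\cL$ of subspaces of $(\R^n)^*$, possibly infinite. An \emph{$\cL$-sum} is a finite sum of locally Lipschitz functions, each of which is an $L$-function for some $L\in\cL$.
\end{definition}

\begin{example}\label{ex:ridge}
If $\cL$ consists of all subspaces of dimension at most $k$, then the $\cL$-sums are the $k$-ridge sums. For $k=1$ these include the functions
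\[
	c_0+\sum_a c_a\,\sigma_a(\ell_a(x)+b_a)
\]
computed by a network with one hidden layer and locally Lipschitz activations $\sigma_a$. For general $k$ they include the linear combinations of maxima of $k+1$ affine functions, because
\begin{equation}\label{eq:maxout}
	\max(z_0,\dots,z_k)=z_0+\max(0,z_1-z_0,\dots,z_k-z_0).
\end{equation}
\end{example}

\begin{example}\label{ex:coordinates}
For $T\subseteq[n]$, let $L_T$ be the span of the forms $x_i$ with $i\in T$. An $L_T$-function is a function of $x_T=(x_i)_{i\in T}$. Observe that $e_j\notin L_T^\perp$ exactly when $j\in T$.
\end{example}

By Rademacher's theorem, a locally Lipschitz map $v=(v_1,\dots,v_r)$ is differentiable almost everywhere. For $A\subseteq[r]$ and $J\subseteq[n]$ of the same size, we denote the corresponding minor of its Jacobian by
\[
	M_{A,J}=\det\big(\partial_jv_a\big)_{a\in A,\,j\in J}.
\]

\begin{lemma}\label{lem:minor}
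Suppose that the components of $v$ are $\cL$-sums. Then $M_{A,J}$ agrees almost everywhere with a finite sum of Borel functions. Each of these is a $\big(\sum_{j\in J}L_j\big)$-function for some choice of subspaces $L_j\in\cL$ satisfying $e_j\notin L_j^\perp$ for all $j\in J$.
\end{lemma}

\begin{proof}
For a locally Lipschitz $L$-function $f$, put
\[
	D_jf(x)=\limsup_{m\to\infty}\ m\big(f(x+e_j/m)-f(x)\big).
\]
This is a finite Borel $L$-function. It equals $\partial_jf$ almost everywhere, and it is identically zero if $e_j\in L^\perp$. Hence every entry in column $j$ of the Jacobian agrees almost everywhere with a finite sum of Borel $L$-functions, where $L$ ranges over members of $\cL$ with $e_j\notin L^\perp$.

Now expand the determinant. Each resulting term is, up to sign, a product with one such factor for every $j\in J$. A product of $L_j$-functions is invariant under $\bigcap_jL_j^\perp=\big(\sum_jL_j\big)^\perp$, which gives the claim.
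\end{proof}

\section{Functional dependence for Lipschitz maps}\label{sec:dependence}

Our next task is to find where the largest minors must vanish. For a smooth map of constant rank, the implicit function theorem would suffice. The fibers of a Lipschitz map are less regular, so we use a flux argument in its place. We need the following form of Stokes' theorem; see \cite[4.1.14 and 4.1.30]{Fed}.

\begin{theorem}[Stokes' theorem for Lipschitz maps]\label{thm:stokes}
Let $Q\subseteq\R^{\rho+1}$ be a product of compact intervals, let $g\colon Q\to\R^r$ be Lipschitz, and let $\alpha$ be a smooth $\rho$-form on $\R^r$. Then
\[
	\int_{\partial Q}g^*\alpha=\int_Qg^*d\alpha.
\]
Here the pullbacks to $Q$ and to each facet of $Q$ are defined almost everywhere by Rademacher's theorem.
\end{theorem}

In particular, the boundary integral is zero if $\rank Dg\leq\rho$ almost everywhere. For a nonempty set $J\subseteq[n]$, consider the closed cone
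\[
	C_J=\Big\{x\in\R^n\ \Big|\ \max x=\max_{j\in J}x_j\Big\}.
\]

\begin{proposition}\label{prop:dependence}
Let $v\colon U\to\R^r$ be a locally Lipschitz map that determines the maximum on $U$. Suppose that $\rank Dv\leq\rho$ almost everywhere on $U$, where $\rho\geq1$. Then every $\rho\times\rho$ minor $M_{A,J}$ vanishes almost everywhere on $U\setminus C_J$.
\end{proposition}

\begin{proof}
Suppose not. Two coordinates agree only on a null set. So there is an index $i\notin J$ and a set of points $p\in U$ of positive measure at which $p_i$ is the unique largest coordinate, $v$ is differentiable, and $M_{A,J}(p)\neq0$. By Fubini's theorem we can choose such a $p$ with one more property: at almost every point of the $(\rho+1)$-dimensional slice $U\cap(p+\R^{J\cup\{i\}})$, the map $v$ is differentiable with rank at most $\rho$.

We first choose coordinates on this slice. Put $w=(v_a)_{a\in A}$. The restriction of $Dw(p)$ to $\R^J$ is an isomorphism $\Lambda\colon\R^J\to\R^\rho$. There is therefore a vector $z\in\R^{J\cup\{i\}}$ with $z_i=1$ and $Dw(p)z=0$. For $y\in\R^\rho$ and $t\in\R$ near zero, define
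\[
	\iota(y,t)=p+\Lambda^{-1}y+tz,\qquad g=v\circ\iota,\qquad f=w\circ\iota-w(p).
\]
Differentiability at $p$ gives $f(y,t)=y+o(|y|+|t|)$. Let $B=[-\delta,\delta]^\rho$ and $Q=B\times[0,\delta]$. For sufficiently small $\delta>0$ we have $\iota(Q)\subseteq U$, and on $Q$,
\begin{equation}\label{eq:box}
	\max\iota(y,t)=p_i+t,\qquad |f(y,t)-y|_\infty\leq\delta/3.
\end{equation}

Since $v$ determines the maximum, the first of these relations shows that the compact sets $g(B\times\{0\})$ and $g(B\times\{\delta\})$ are disjoint. Choose a smooth function $\chi$ on $\R^r$ equal to $1$ on the former and to $0$ on the latter. Choose also a smooth function $\beta$ on $\R^\rho$ with integral $1$ and support in $(-\delta/3,\delta/3)^\rho$. In coordinates $\zeta$ on $\R^r$, set
\[
	\alpha=\chi(\zeta)\,\beta\big(\zeta_A-w(p)\big)\bigwedge_{a\in A}d\zeta_a.
\]
By the choice of $p$, the map $g$ has rank at most $\rho$ almost everywhere on $Q$. Theorem \ref{thm:stokes} gives $\int_{\partial Q}g^*\alpha=0$. The top facet $B\times\{\delta\}$ contributes nothing, because $\chi\circ g$ vanishes there. On the sides $\partial B\times[0,\delta]$ we have $|f|_\infty\geq2\delta/3$ by \eqref{eq:box}, so $\beta\circ f$ vanishes and they contribute nothing either. Only the bottom facet remains. Writing $f_0=f(\,\cdot\,,0)$, we obtain
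\begin{equation}\label{eq:flux}
	\int_Bf_0^*(\beta\,dy)=0.
\end{equation}

Finally, apply Theorem \ref{thm:stokes} to the closed form $\beta\,dy$ on $\R^\rho$ and the homotopy
\[
	H\colon B\times[0,1]\to\R^\rho,\qquad H(y,t)=(1-t)f_0(y)+ty.
\]
Again $|H|_\infty\geq2\delta/3$ on the sides. It follows that $\int_Bf_0^*(\beta\,dy)=\int_B\beta\,dy=1$, which contradicts \eqref{eq:flux}.
\end{proof}

\begin{remark}
It matters that only the largest minors are used. Even when a function is determined by a Lipschitz map $v$, its differential need not lie in the row space of $Dv$ almost everywhere. For instance, let $v(x)=\int_0^x\operatorname{dist}(t,K)\,dt$, where $K\subseteq[0,1]$ is a Cantor set of positive measure. This function is injective, so it determines $x$, but its derivative vanishes on $K$.
\end{remark}

\section{Sums supported in a cone}\label{sec:support}

When the coordinates in $J$ are fixed, the cone $C_J$ becomes an orthant in the remaining coordinates. We now show that, near the corner of this orthant, no nonzero function supported in it can be a sum of functions that are constant along lines.

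\begin{proposition}\label{prop:support}
Let $J\subsetneq[n]$ be nonempty, and let $f=f_1+\dots+f_N$ be a sum of Borel functions on $\R^n$. Assume that each $f_a$ is invariant under translation by all multiples of a nonzero vector $u_a\in\R^{[n]\setminus J}$. If $f$ vanishes almost everywhere on $(-\varepsilon,\varepsilon)^n\setminus C_J$ for some $\varepsilon>0$, then $f$ vanishes almost everywhere on a neighborhood of $0$.
\end{proposition}

\begin{proof}
Choose numbers $\lambda_i\in[1,2]$ for $i\notin J$ such that the form $\xi(x)=\sum_{i\notin J}\lambda_ix_i$ is nonzero on every $u_a$. After rescaling the $u_a$, we may assume that for some $\delta>0$,
\[
	\xi(u_a)=\delta\quad\text{for all }a,\qquad\sum_a|u_a|_\infty<\varepsilon/2.
\]
The difference operators $h\mapsto h(\,\cdot+u_a)-h$ commute, and the one indexed by $a$ annihilates $f_a$. Their product therefore annihilates $f$. With $u_S=\sum_{a\in S}u_a$, this says that
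\begin{equation}\label{eq:differences}
	f(x)=\sum_{\varnothing\neq S\subseteq[N]}(-1)^{|S|+1}f(x+u_S)\qquad\text{for all }x\in\R^n.
\end{equation}

Let $\eta=\varepsilon/(4n)$, and consider the open neighborhood of $0$ given by
\[
	W=\big\{x\in(-\varepsilon,\varepsilon)^n\ \big|\ \xi(x)>-\eta\text{ and }|x_j|<\eta\text{ for all }j\in J\big\}.
\]
If $x\in W\cap C_J$, then every coordinate of $x$ is less than $\eta$. For $i\notin J$ it follows that
\[
	\lambda_ix_i=\xi(x)-\sum_{l\notin J\cup\{i\}}\lambda_lx_l>-\eta-2(n-1)\eta>-2n\eta.
\]
Since $\lambda_i\geq1$, we conclude that $|x|_\infty<2n\eta=\varepsilon/2$. Adding $u_S$ leaves the coordinates in $J$ unchanged and increases $\xi$ by $|S|\delta$. Hence
\begin{equation}\label{eq:stay}
	x+u_S\in W\quad\text{and}\quad\xi(x+u_S)\geq\xi(x)+\delta
	\qquad\text{for }x\in W\cap C_J\text{ and }S\neq\varnothing.
\end{equation}

Let $W_\tau=\{x\in W\mid\xi(x)>\tau\}$, and suppose that $f$ vanishes almost everywhere on $W_\tau$. By \eqref{eq:differences} and \eqref{eq:stay}, it then vanishes almost everywhere on $W_{\tau-\delta}\cap C_J$. It vanishes almost everywhere on $W_{\tau-\delta}\setminus C_J$ by hypothesis. As $W_\tau$ is empty for large $\tau$ and equals $W$ for $\tau\leq-\eta$, finitely many such steps show that $f$ vanishes almost everywhere on $W$.
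\end{proof}

\section{The bottleneck theorem}\label{sec:main}

We are now in a position to prove a lower bound for an arbitrary dictionary. Theorems \ref{thm:A} and \ref{thm:B} will follow by specializing to the dictionaries of Examples \ref{ex:ridge} and \ref{ex:coordinates}.

\begin{theorem}\label{thm:main}
Let $v\colon\R^n\to\R^r$ be a map whose components are $\cL$-sums, and suppose that $v$ determines the maximum on $U$. Then there are a set $J\subseteq[n]$ with $|J|\leq r$ and subspaces $L_j\in\cL$ for $j\in J$, with $e_j\notin L_j^\perp$, such that
\begin{equation}\label{eq:span}
	\sum_{j\in J}\big(\R x_j+L_j\big)=(\R^n)^*.
\end{equation}
\end{theorem}

\begin{proof}
Translation along the diagonal preserves $\cL$-sums and changes the maximum by a constant, so we may assume that $0\in U$. For $\varepsilon>0$, let $\rho(\varepsilon)$ be the largest rank that $Dv$ takes on a subset of $(-\varepsilon,\varepsilon)^n$ of positive measure. This integer is nondecreasing in $\varepsilon$, so it has a constant value $\rho\leq r$ for all small $\varepsilon$. After shrinking $U$ to a cube $(-\varepsilon,\varepsilon)^n$, we have the following two properties:
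\begin{enumerate}
\item[(a)] $\rank Dv\leq\rho$ almost everywhere on $U$;
\item[(b)] every neighborhood of $0$ contains a set of positive measure on which $\rank Dv=\rho$.
\end{enumerate}
If $\rho$ were zero, then $v$ would be constant on $U$ and could not determine the maximum. So $\rho\geq1$.

Assume that the conclusion fails, and consider any $\rho\times\rho$ minor $M_{A,J}$. By Lemma \ref{lem:minor}, it agrees almost everywhere with a sum $f_1+\dots+f_N$ in which each $f_a$ is a $\big(\sum_{j\in J}L_j\big)$-function, for subspaces $L_j\in\cL$ that depend on $a$ and satisfy $e_j\notin L_j^\perp$. If $N=0$, the minor vanishes almost everywhere.

Otherwise, since \eqref{eq:span} fails for the subspaces attached to $f_a$, there is a nonzero vector $u_a$ annihilated by $x_j$ and by $L_j$ for every $j\in J$. Thus $J\neq[n]$, the vector $u_a$ lies in $\R^{[n]\setminus J}$, and $f_a$ is invariant under its multiples. By (a) and Proposition \ref{prop:dependence}, the sum $f_1+\dots+f_N$ vanishes almost everywhere on $U\setminus C_J$. Proposition \ref{prop:support} now shows that $M_{A,J}$ vanishes almost everywhere near $0$.

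There are only finitely many minors. Hence $\rank Dv<\rho$ almost everywhere on some neighborhood of $0$, contradicting (b).
\end{proof}

\begin{corollary}\label{cor:ridge}
For $k\geq1$, the least number of $k$-ridge sums that together determine the maximum on $U$ is $\lceil n/(k+1)\rceil$.
\end{corollary}

\begin{proof}
Each subspace $\R x_j+L_j$ in \eqref{eq:span} has dimension at most $k+1$, so $n\leq(k+1)r$. Conversely, divide $[n]$ into $\lceil n/(k+1)\rceil$ blocks of size at most $k+1$. The maxima of the blocks are $k$-ridge sums by \eqref{eq:maxout}, and they determine the overall maximum.
\end{proof}

\begin{corollary}\label{cor:cover}
The least $r$ for which a map $v(x)=\sum_{T\in\cH}\phi_T(x_T)$, with each $\phi_T\colon\R^T\to\R^r$ locally Lipschitz, determines the maximum on $U$ is $\cov(\cH)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the dictionary $\{L_T\mid T\in\cH\}$. We obtain sets $T_j\in\cH$ for $j\in J$, and $j\in T_j$ by Example \ref{ex:coordinates}. So $\R x_j\subseteq L_{T_j}$, and \eqref{eq:span} says that the sets $T_j$ cover $[n]$. Therefore $r\geq\cov(\cH)$.

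Conversely, if $T_1,\dots,T_r$ is a smallest cover, take $v_a(x)=\max_{i\in T_a}x_i$.
\end{proof}

\begin{example}
In $k$-ary Janossy pooling with $k\leq n$, the summary of the input is
\[
	v(x)=\sum_{i_1,\dots,i_k\text{ distinct}}\phi(x_{i_1},\dots,x_{i_k}).
\]
If $\phi$ is locally Lipschitz, Corollary \ref{cor:cover} applies with $\cH$ the family of all $k$-element sets. Recovering the maximum therefore requires $r\geq\lceil n/k\rceil$, which completes the proof of Theorem \ref{thm:B}. The first $n$ power sums have this form and determine the multiset of coordinates, so $r=n$ always suffices.
\end{example}

\begin{remark}
There is a shorter proof of $r\geq n/2$ when the components of $v$ are computed by one hidden layer of ReLU neurons. Near $0$, each component is then a linear form plus an even function. On the common kernel $Y$ of these $r$ linear forms we must have $\max(x)=\max(-x)$. The convex hull of the forms $x_i|_Y$ is therefore a centrally symmetric polytope of dimension $\dim Y\geq n-r$ with at most $n$ vertices, which gives $2(n-r)\leq n$. This argument needs the odd parts of the summands to be linear. It does not apply to general activations or to maxima of three or more terms.
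\end{remark}

\section{The failure of the bound under weaker hypotheses}\label{sec:failure}

One might hope to extend these bounds to approximate recovery, to arbitrary summands, or to features computed by more than one layer. In each case the bound collapses to $r=1$.

\begin{example}[Approximation]
For $t>0$, the single smooth feature $v(x)=\sum_ie^{tx_i}$ satisfies
\[
	0\leq\frac{\log v(x)}{t}-\max x\leq\frac{\log n}{t}.
\]
So one sum of functions of one variable determines the maximum to any prescribed accuracy.
\end{example}

\begin{example}[Discontinuous summands]
For $t\in[0,1)$, let $b_1(t),b_2(t),\dots$ be its binary digits, using the expansion that does not end in ones. The function
\[
	v(x)=\sum_{i=1}^n\ \sum_{m\geq1}b_m(x_i)\,3^{-(nm+i)}
\]
records all the digits of all the coordinates in its ternary expansion. It is injective on $(0,1)^n$, and so it determines the maximum there. Some regularity is thus needed in Theorem \ref{thm:main}. We do not know whether continuity alone is enough.
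\end{example}

For deeper features, the collapse follows from the result quoted in the introduction.

\begin{theorem}[\cite{BHRSY}]\label{thm:two}
For every $n$, the maximum of $n$ numbers is computed exactly by a ReLU network with two hidden layers.
\end{theorem}

\section{Application: neurons beyond the first layer}\label{sec:application}

We close by translating Corollary \ref{cor:ridge} into statements about networks. We use a model that allows arbitrary skip connections and units with several arguments.

\begin{definition}
A \emph{$k$-circuit} on $\R^n$ consists of a finite sequence of \emph{units} and an \emph{output}. Each unit computes $\sigma(z_1,\dots,z_k)$, where the arguments $z_i$ are affine functions of the inputs and of the earlier units. The function $\sigma\colon\R^k\to\R$ may depend on the unit. The output is an affine function of the inputs and of all the units.

A unit belongs to the \emph{first layer} if its arguments involve only the inputs. We require $\sigma$ to be locally Lipschitz for these units, and impose no condition for the others. A \emph{ReLU circuit} is a $1$-circuit in which every unit has $\sigma(z)=z_+$.
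\end{definition}

An ordinary feedforward network with locally Lipschitz activations is a $1$-circuit. By \eqref{eq:maxout}, a network of maxout units with $k+1$ arguments can be written as a $k$-circuit with the same number of units.

\begin{theorem}\label{thm:circuits}
Let $q=\lceil n/(k+1)\rceil$. Among all $k$-circuits that compute the maximum on $U$, the least number of units outside the first layer is $\lceil(q-1)/k\rceil$. For $k=1$ this number is $\lceil n/2\rceil-1$, and it is attained by a ReLU circuit.
\end{theorem}

\begin{proof}
Suppose that there are $s$ units outside the first layer. Their arguments and the output make up $ks+1$ affine expressions. From each expression, delete the terms that involve units outside the first layer. What is left is a $k$-ridge sum.

The values of these $ks+1$ ridge sums determine the values of the $s$ units, one after another, and then the output. They therefore determine the maximum on $U$. Corollary \ref{cor:ridge} gives $ks+1\geq q$.

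For the upper bound, use first-layer units and \eqref{eq:maxout} to compute the maxima of $q$ blocks of size at most $k+1$. By \eqref{eq:maxout} again, one further unit replaces up to $k+1$ of the current values by their maximum. After $\lceil(q-1)/k\rceil$ such steps a single value is left. When $k=1$, all the units used are ReLU units.
\end{proof}

For ReLU circuits this yields the complete tradeoff between the first layer and the rest of the network.

\begin{corollary}
There is a ReLU circuit that computes the maximum on $U$, with $m$ units in the first layer and $s$ other units, if and only if
\[
	m\geq1,\qquad m+s\geq n-1,\qquad s\geq\lceil n/2\rceil-1.
\]
\end{corollary}

\begin{proof}
The last inequality is necessary by Theorem \ref{thm:circuits}. For the second, let $K$ be the common kernel of the $m+s$ linear forms through which the units read the inputs directly. All units are invariant under translation by $K$, so the derivative of the output along any $u\in K$ is constant. Where $x_i$ is the unique largest coordinate, this derivative is $u_i$. Every index $i$ occurs in this way on $U$. Hence $K$ lies in the diagonal, and $m+s\geq n-1$. In particular there is at least one unit, and the earliest unit belongs to the first layer.

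Conversely, suppose that the three inequalities hold, and put $c=\min(m,\lfloor n/2\rfloor)$. Use $c$ first-layer units to compare $c$ disjoint pairs. This leaves $n-c$ values. Starting from the winner of the first pair, compare the running maximum with the other values one at a time. This takes $n-c-1\leq s$ further units. Adding unused units brings the counts to exactly $m$ and $s$.
\end{proof}

Lastly, we consider \emph{layered} networks, in which each hidden layer reads only the preceding layer and the output reads only the last one. Here we can say exactly how narrow each layer can be.

\begin{corollary}\label{cor:layers}
If a layered network with locally Lipschitz activations and at least two hidden layers computes the maximum on $U$, then its second hidden layer has width at least $\lceil n/2\rceil$.

Among layered ReLU networks that compute the maximum on $(0,1)^n$ and have at least $d$ hidden layers, the least possible width of the $d$-th hidden layer is
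\[
	\begin{cases}
		n & d=1,\\
		\lceil n/2\rceil & d=2,\\
		1 & d\geq3.
	\end{cases}
\]
\end{corollary}

\begin{proof}
The arguments of the neurons in the second hidden layer are $1$-ridge sums, and they determine the output. The first statement therefore follows from Corollary \ref{cor:ridge}. The weight matrix of the first hidden layer must be injective, since the maximum is not invariant along any nonzero direction on $(0,1)^n$. So that layer has width at least $n$. Every layer has width at least $1$.

For the upper bounds, note that a ReLU neuron passes on a nonnegative number unchanged. On $(0,1)^n$, the tournament can thus be written as a layered network. For $d=1$, copy the $n$ inputs and then run the tournament. For $d=2$, let the first hidden layer compute the numbers $x_i$ and $(x_{2j}-x_{2j-1})_+$, let the second hold the $\lceil n/2\rceil$ survivors of the first round, and then finish the tournament. For $d\geq3$, compute the maximum with two hidden layers by Theorem \ref{thm:two}, and pass it through $d-2$ further layers of width one.
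\end{proof}

\end{document}
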